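# Continuum limits of the Trotter scheme for infinite rate mutually catalytic and symbiotic branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klenke and Oeler [*Ann. Probab.* **38** (2010) 479–497] obtained infinite rate mutually catalytic branching on a countable site space as the limit of a Trotter scheme. We run the scheme on $h\mathbb Z^d$, with time step $\varepsilon$ and correlation $\varrho\in(-1,1)$, and determine all its limits as $h,\varepsilon\to0$, for every $(d,\varrho)\ne(2,0)$.

If $d=1$ or $\varrho>\cos(2\pi/(d+2))$, the limits form a family $X^\gamma$, $\gamma\in[0,\infty]$, where $\gamma=\lim\kappa(h)/\varepsilon$ for an explicit function $\kappa$. Otherwise the limit is the heat flow. Convergence holds in the Skorohod topology. The continuum infinite rate process $X^\infty$ was previously known only for $d=1$ and $\varrho<0$. We show that it is continuous for $\varrho\le0$, that it has jumps for $\varrho>0$, and that on the line it is the diffusive scaling limit of the finite rate model.

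## 1. Introduction and main results

### 1.1. Background and motivation

The symbiotic branching model of Etheridge and Fleischmann [10] is the system

$$\partial_tY_i=\tfrac12\Delta Y_i+(\gamma Y_1Y_2)^{1/2}\,\dot W_i,\qquad i=1,2,\tag{1.1}$$

on $\mathbb R$ or on a lattice, where the white noises $\dot W_1,\dot W_2$ have correlation $\varrho$. The case $\varrho=0$ is the mutually catalytic model of Dawson and Perkins [6]. In one dimension, diffusive rescaling by a factor $h$ replaces $\gamma$ by $\gamma/h$. Cluster growth is therefore governed by an infinite rate process in continuous space, if one exists.

On countable site spaces, the infinite rate process was constructed by Klenke and Mytnik [16] for $\varrho=0$, and by Döring and Mytnik [8] for all $\varrho\in(-1,1)$. Klenke and Oeler [17, Theorem 1] proved, for $\varrho=0$ and a fixed bounded migration operator, that it is the limit of a scheme in which migration for a time $\varepsilon$ alternates with instantaneous branching.

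On $\mathbb R$, Blath, Hammer and Ortgiese [3] proved that (1.1) converges as $\gamma\to\infty$ when $\varrho\in(-1,0)$. Their convergence is in the Meyer–Zheng topology, and in the Skorohod topology for Heaviside initial states and $\varrho<-1/\sqrt2$. Hammer and Ortgiese [12] obtained the same limit from the infinite rate lattice process, again for $\varrho<0$. The case $\varrho=-1$ is treated in [13]. These works rely on second moments, which are infinite for $\varrho\ge0$. In particular, they do not cover the mutually catalytic model.

Here we let the mesh and the time step of the Klenke–Oeler scheme vanish together, in any relation to each other. This gives a necessary and sufficient condition for convergence to the continuum infinite rate process. It also constructs that process for $\varrho\ge0$ and in higher dimensions.

### 1.2. The limiting processes

Fix $d\ge1$ and $\varrho\in(-1,1)$, and put

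$$\theta=\arccos(-\varrho),\qquad p=\pi/\theta,\qquad \alpha=p\wedge2 .$$

Here $p>1$ is the critical moment exponent of [2], and $p<2$ exactly when $\varrho>0$. For $x,y\in\mathbb R^2$ let $|x|=|x_1|+|x_2|$ and

$$\hat x=e^{-i\theta/2}x_1+e^{i\theta/2}x_2,\qquad x\diamond y=-y_1\hat x-y_2\overline{\hat x}=y\diamond x .$$

The map $x\mapsto\hat x$ sends $[0,\infty)^2$ onto the cone $\{|\arg|\le\theta/2\}$. On $[0,\infty)^2$ define $\Pi(x)=x_1x_2$ and

$$(g(x),c_\varrho)=\begin{cases}\big(x_1x_2,\ 2(1-\varrho^2)\big),&\varrho\le0,\\ \big(\operatorname{Re}\hat x^{\,p},\ 2\Gamma(-p)\big),&\varrho>0.\end{cases}$$

The function $g$ is homogeneous of degree $\alpha$ and satisfies $g(x)\asymp x_1x_2|x|^{\alpha-2}$. Its zero set is $E=[0,\infty)^2\setminus(0,\infty)^2$.

Let $\beta(z)=\exp(-\sqrt{1+|z|^2})$ for $z\in\mathbb R^d$. Let $\mathbb M$ be the space of pairs $x=(x_1,x_2)$ of measures on $\mathbb R^d$ with $\|x\|:=\langle|x|,\beta\rangle<\infty$, where $|x|=x_1+x_2$. We give it the topology of weak convergence of $\beta x$. Let $\mathbb M^\circ$ be the set of pairs without a common atom. A measure and its density are denoted by the same symbol.

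For a pair $\phi$ of nonnegative functions put

$$\langle\!\langle x,\phi\rangle\!\rangle=\int x(dz)\diamond\phi(z),\qquad H(x,\phi)=\exp\langle\!\langle x,\phi\rangle\!\rangle .$$

Then $|H|\le1$. Let $\mathcal D$ be the set of pairs of nonnegative $C_c^2$ functions.

**Definition.** Let $\gamma\in[0,\infty]$. An adapted càdlàg $\mathbb M$-valued process $X$ solves $(\mathrm{MP}_\gamma)$ if there is an adapted, continuous, increasing, measure-valued process $\Lambda$ with $\Lambda_0=0$ such that the following hold.

(i) Almost surely, $X_s$ has a density for a.e. $s$, and for $w=\beta$ and all $t$,

$$\sup_{s\le t}\langle|X_s|,w\rangle+\langle\Lambda_t,w^\alpha\rangle+\int_0^t\|wX_s\|_\alpha^\alpha\,ds<\infty .\tag{1.2}$$

(ii) For every $\phi\in\mathcal D$, the process

$$H(X_t,\phi)-\int_0^tH(X_s,\phi)\Big(\tfrac12\langle\!\langle X_s,\Delta\phi\rangle\!\rangle\,ds+c_\varrho\langle d\Lambda_s,g(\phi)\rangle\Big)\tag{1.3}$$

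is a local martingale.

(iii) If $\gamma<\infty$, then $\Lambda_t(dz)=\gamma\int_0^tg(X_s(z))\,ds\,dz$. If $\gamma=\infty$, then $X_s(z)\in E$ for a.e. $(s,z)$.

For $\varrho\le0$, this is a local version of the martingale problem in [3], and for finite $\gamma$ it corresponds to (1.1). For $\varrho>0$, it describes heat flow with compensated $p$-stable noise: each type receives atoms of size $r$ with intensity $r^{-1-p}dr\,\Lambda(ds,dz)$.

### 1.3. The main results

Let $B$ be a planar Brownian motion with unit variances and correlation $\varrho$. Let $\tau$ be its hitting time of $E$, and let $Q_x=\mathbf P_x[B_\tau\in\cdot\,]$.

The *Trotter scheme* $X^{h,\varepsilon}$ is a càdlàg $\mathbb M$-valued process carried by $h\mathbb Z^d$. Between the times $\varepsilon,2\varepsilon,\dots$ it follows the heat flow with generator

$$\mathcal A_h\phi(z)=\frac1{2h^2}\sum_{e\in\mathbb Z^d,\,|e|=1}\big(\phi(z+he)-\phi(z)\big).$$

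At time $l\varepsilon$, the mass $\mu_{l,k}=X^{h,\varepsilon}_{l\varepsilon-}(\{k\})$ at each site $k$ is replaced by an independent sample from $Q_{\mu_{l,k}}$.

The decisive condition is

$$d(\alpha-1)<2,\qquad\text{that is,}\qquad d=1\ \text{ or }\ \varrho>\cos\frac{2\pi}{d+2}.\tag{1.4}$$

When it holds, put

$$\kappa(h)=\begin{cases}h/|\varrho|,&\varrho<0,\\ \frac4\pi\,h\log(1/h),&\varrho=0,\\ \frac p\pi\,h^{d(p-1)},&\varrho>0.\end{cases}$$

**Theorem 1.** *Let $h_n,\varepsilon_n\to0$, and let $X^n=X^{h_n,\varepsilon_n}$ start at $x^n$, where $x^n\to x\in\mathbb M^\circ$.*

*(a) Assume (1.4). For each $\gamma\in[0,\infty]$, the problem $(\mathrm{MP}_\gamma)$ has a solution $X^\gamma$ started at $x$. It is unique in law and Markov. If*

$$\gamma_n:=\kappa(h_n)/\varepsilon_n\to\gamma,$$

*then $X^n\Rightarrow X^\gamma$ in the Skorohod space $D([0,\infty);\mathbb M)$. If $x_1,x_2\neq0$, the laws of the $X^\gamma$ are distinct. In particular, $X^n\Rightarrow X^\infty$ then holds if and only if $\varepsilon_n=o(\kappa(h_n))$.*

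*(b) If (1.4) fails and $(d,\varrho)\ne(2,0)$, then $X^n$ converges in probability to the heat flow started at $x$.*

The case $(d,\varrho)=(2,0)$ is the setting of the planar model in [5]. There we prove tightness and continuity of the limit points (Corollary 4.5), but we do not identify them.

**Theorem 2.** *Let $d=1$. Let $Y^n$ be continuous $\mathbb M$-valued weak solutions of (1.1), on $\mathbb R$ or on $h_n\mathbb Z$ with $h_n\to0$. Assume that their rates tend to infinity and that $Y_0^n\to x\in\mathbb M^\circ$. Then the finite-dimensional distributions of $Y^n$ converge to those of $X^\infty$. If $\varrho\le0$, the convergence holds in $C([0,\infty);\mathbb M)$.*

Thus the one-dimensional Dawson–Perkins model has $X^\infty$ as its diffusive scaling limit. So does the infinite rate process of [16] on $\mathbb Z$, by [17, Theorem 1], Theorem 1 and a diagonal argument. The next result shows that the restriction $\varrho\le0$ in Theorem 2 is necessary. We write $S_t$ for the heat semigroup.

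**Theorem 3.** *Assume (1.4), and let $x\in\mathbb M^\circ$.*

*(a) If $\varrho\le0$, then $X^\gamma$ is continuous. If $\varrho>0$, $\gamma\in(0,\infty]$ and $x_1,x_2\ne0$, then $X^\gamma$ jumps with positive probability.*

*(b) For a.e. $(t,z)$, the density $X_t^\infty(z)$ has law $Q_{S_tx(z)}$.*

**Corollary 1.1.** *Let $d=1$ and $x=(u\mathbf 1_{(-\infty,0)},v\mathbf 1_{[0,\infty)})$ with $u,v>0$. For each $t>0$ there is almost surely a point $b_t$ such that, up to null sets, $\{X^\infty_{1,t}>0\}=(-\infty,b_t)$ and $\{X^\infty_{2,t}>0\}=(b_t,\infty)$. With $\Phi$ the standard normal distribution function,*

$$\mathbf P[b_t\le z\sqrt t\,]=\frac12+\frac1\theta\arctan\Big(\tan\frac\theta2\cdot\frac{v\Phi(z)-u\Phi(-z)}{v\Phi(z)+u\Phi(-z)}\Big).$$

For $\varrho<0$, the existence of $b_t$ is due to [12]. On the lattice, the corresponding formula for $\varrho=0$ was derived in [17] under the assumption that the interface is a single point.

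### 1.4. Outline

Section 2 collects estimates for $Q$. Section 3 represents the scheme as a continuous process in an auxiliary time and bounds its densities. Section 4 proves tightness, and Section 5 identifies the limits.

Several ideas come from earlier work. The self-duality is due to Mytnik [19], and to [10] for general $\varrho$. Combining it with spatial smoothing and separation of types is the method of [3]. We add killing and an average over space-time translations, which remove the need for second moments. The Brownian time change is from [6, 2], and compactness after a change of clock is in the spirit of Kurtz [18].

The logarithm in $\kappa$ has a mean-field counterpart in [7]. The condition $p<1+2/d$ is familiar from heat equations with stable noise [20]. The transition at $\varrho=0$ parallels the threshold for Brownian cone points [4, 21] and the stable processes associated with them [9], although we do not use those results.

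## 2. The harmonic measure $Q$

Let $\mathcal L=\frac12(\partial_1^2+\partial_2^2)+\varrho\,\partial_1\partial_2$ be the generator of $B$. The process $\hat B$ is a multiple of a standard complex Brownian motion, and

$$\mathcal L\,e^{x\diamond y}=2(1-\varrho^2)\,y_1y_2\,e^{x\diamond y}.\tag{2.1}$$

Throughout, $q$ is a number in $(1,\alpha)$.

### 2.1. Tails and moments

**Lemma 2.1.** *The map $x\mapsto Q_x$ is continuous, and for $r>0$,*

$$\mathbf P_x[|B_\tau-x|>r]\asymp1\wedge\frac{x_1x_2|x|^{p-2}}{r(r+|x|)^{p-1}}.\tag{2.2}$$

*Moreover, $\mathbf E_x[\sup_{s\le\tau}|B_s|^{q'}]\le C|x|^{q'}$ for every $q'\in(1,p)$, and*

$$\mathbf E_x[\tau^{q/2}]\le C(x_1\wedge x_2)^{q-1}|x|.\tag{2.3}$$

*Proof.* The $p$th power maps the cone onto the right half-plane. Hence

$$\hat B_\tau^{\,p}=i(\operatorname{Im}\hat x^p+\mathcal C\operatorname{Re}\hat x^p),$$

where $\mathcal C$ is standard Cauchy. This gives continuity, and also $|\hat B_\tau^{\,p}-\hat x^p|=\sqrt{1+\mathcal C^2}\operatorname{Re}\hat x^p$. Integrating the derivatives of the power map and of its inverse along segments gives

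$$|\hat y^p-\hat x^p|\asymp|y-x|(|y-x|+|x|)^{p-1}.$$

Since $\operatorname{Re}\hat x^p\asymp x_1x_2|x|^{p-2}$, we obtain (2.2).

For $q'<p$, the harmonic function $\operatorname{Re}\hat x^{q'}$ is comparable to $|x|^{q'}$ on the quadrant. Doob's inequality gives the maximal bound. By the Burkholder–Davis–Gundy inequality, Doob's inequality and (2.2),

$$\mathbf E_x[\tau^{q/2}]\le C\,\mathbf E_x|B_\tau-x|^q\le C(x_1\wedge x_2)|x|^{q-1}.$$

This implies (2.3), because $q<2$. ∎

In particular, $Q_x$ has mean $x$.

**Lemma 2.2.** *For $f\in\{g,\Pi\}$ and $b,x\in[0,\infty)^2$,*

$$\mathbf E_x[f(b+B_\tau)]=f(b+x)-f(x).$$

*Proof.* The function $f(b+\cdot)-f$ is $\mathcal L$-harmonic and grows at most linearly. Apply optional stopping, and use $f=0$ on $E$. ∎

### 2.2. Small initial masses

**Lemma 2.3.** *Let $\varrho\le0$, $d=1$ and $\eta>0$. As $h\to0$, the ratio $\mathbf E_{hx}[\tau\wedge\eta]/(h\kappa(h))$ converges to $x_1x_2$, locally uniformly in $x$. For $h\le1/2$ it is at most $C_\eta(1+|x|^2)$.*

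*Proof.* By scaling, $\mathbf E_{hx}[\tau\wedge\eta]=h^2\mathbf E_x[\tau\wedge\eta h^{-2}]$.

If $\varrho<0$, then $\tau$ has a locally bounded moment of order greater than one. The martingale $B_{1,s}B_{2,s}-\varrho s$ gives $\mathbf E_x\tau=x_1x_2/|\varrho|$.

If $\varrho=0$, then $\mathbf P_x[\tau>s]=\prod_i(2\Phi(x_i/\sqrt s)-1)$. This is at most $2x_1x_2/(\pi s)$, and differs from that bound by $O(|x|^4/s^2)$. Integrate over $s\in[1,\eta h^{-2}]$. ∎

If $\varrho>0$, then (2.2) gives $\mathbf P_x[|Z|>\eta]\le Cg(x)\eta^{-p}$ for $Z=B_\tau-x$. Hence, for $r\in(p,2]$ and $\eta>0$,

$$\mathbf E_x[|Z|^r;|Z|\le\eta]\le Cg(x)\eta^{r-p},\qquad\mathbf E_x[|Z|;|Z|>\eta]\le Cg(x)\eta^{1-p}.\tag{2.4}$$

**Lemma 2.4.** *Let $\varrho>0$. For $x,y\in[0,K]^2$,*

$$\Big|\mathbf E_x[e^{Z\diamond y}]-1-\frac p\pi c_\varrho\,g(x)g(y)\Big|\le C_K\,x_1x_2 .$$

*Proof.* Put $\varphi(v)=e^{v\diamond y}-1-v\diamond y$. For $v\ge-x$ we have $|\varphi(v)|\le C|v|^2$ and $|\nabla\varphi(v)|\le C|v|$. Let $\nu_x$ have density $\frac p\pi g(x)r^{-1-p}$ on each half-axis of $E$. Since

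$$\int_0^\infty(e^{-\lambda r}-1+\lambda r)r^{-1-p}\,dr=\Gamma(-p)\lambda^p\qquad(\operatorname{Re}\lambda\ge0),$$

we have $\int\varphi\,d\nu_x=\frac p\pi c_\varrho g(x)g(y)$. We compare this with $\int\varphi(v-x)Q_x(dv)$.

The set $\{|v|\le2|x|\}$ contributes $O(g(x)|x|^{2-p})$ to each integral, by (2.4). For $r=|v|>2|x|$, the density of $Q_x$ is

$$\frac p\pi\frac{g(x)r^{p-1}}{|\hat x^p\pm ir^p|^2}=\frac p\pi g(x)r^{-1-p}\big(1+O(|x|/r)\big).$$

The remaining difference is therefore at most $Cg(x)\int_{2|x|}^\infty|x|r^{-p}dr$. Both errors are $O(x_1x_2)$. ∎

## 3. The approximating processes

For $h\in(0,1/2]$, let $\lambda_h$ give mass $h^d$ to each point of $h\mathbb Z^d$. Let $\lambda_0$ be Lebesgue measure and $\mathcal A_0=\frac12\Delta$. Densities and $L^r$ norms refer to $\lambda_h$. Write $S_t$ for the semigroup of $\mathcal A_h$ and $G_t$ for its kernel.

The following standard bounds hold uniformly in $h$, on bounded time intervals. They follow from Fourier inversion and the exponential moments of the walk.

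$$G_t\le Ct^{-d/2},\qquad|\partial_tG_t|\le Ct^{-1-d/2},\qquad\langle\lambda_h,e^{4|\cdot|}G_t\rangle\le C.\tag{3.1}$$

By the semigroup property, also $G_t(z)\le Ct^{-d/2}e^{-2|z|}$.

The weight $w$ is always $\beta$ or $1/\beta$. It satisfies $w(z+z')\le e^{|z'|}w(z)$, so $S_tw\asymp w$ on bounded time intervals. Put $U_R=[-R,R]^d$. Constants may depend on $R$ and on the time horizon, but not on $h$ or $\varepsilon$.

### 3.1. Martingale properties

A *flow* with mesh $h\ge0$, started at $x$, is a continuous adapted process $(\xi_a,T_a,V_a)_{a\ge0}$ with the following properties.

- $\xi$ is $\mathbb M$-valued, with $\xi_0=x$, and is carried by $h\mathbb Z^d$ if $h>0$.
- $T$ is nondecreasing, with $T_0=0$ and $T_\infty=\infty$.
- $V$ is an increasing process of Radon measures, with $V_0=0$.
- For $\phi\in C_c^2$, the two coordinates of
$$M_a(\phi)=\langle\xi_a-x,\phi\rangle-\int_0^a\langle\xi_b,\mathcal A_h\phi\rangle\,dT_b$$
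are local martingales with quadratic variation $\langle V_a,\phi^2\rangle$ and covariation $\varrho\langle V_a,\phi^2\rangle$.

Its *trace* is $X_t=\xi_{a(t)}$, where $a(t)=\inf\{a:T_a>t\}$. A flow shifted by a finite stopping time is again a flow, and the estimates below then apply conditionally on its initial state.

A weak solution of (1.1) is a flow with $T_a=a$ and $V_t=\gamma\int_0^t\Pi(Y_s)\,ds\cdot\lambda_h$.

The Trotter scheme is also the trace of a flow. During $[2l-2,2l-1]$, run the heat flow and let $T$ increase by $\varepsilon$. During $[2l-1,2l]$, hold $T$ fixed and run an independent copy of $B$ from $\mu_{l,k}$ at each site, with clock $b/(1-b)$, $b=a-2l+1$. Stop this copy at its hitting time $\tau_{l,k}$ of $E$. The measure $V$ records the Brownian time used at each site. Continuity in $\mathbb M$ follows from $\mathbf E_x\sup_{s\le\tau}|B_s|\le C|x|$.

**Lemma 3.1.** *Let $\phi\ge0$ be continuous with $\langle|x|,S_t\phi\rangle<\infty$. For $a\le a(t)$ put*

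$$m_a=\langle\xi_a,S_{t-T_a}\phi\rangle,\qquad v_a=\int_0^a\langle dV_b,(S_{t-T_b}\phi)^2\rangle .$$

*Then $m_a=B_{v_a}$ and $v_a\le\tau$, for a copy of $B$ started at $m_0$. In particular,*

$$\mathbf E\sup_a|m_a|^q\le C|m_0|^q,\qquad\mathbf E\,v_{a(t)}^{q/2}\le C(m_{1,0}\wedge m_{2,0})^{q-1}|m_0|.\tag{3.2}$$

*Proof.* Since $\|\xi_a\|$ is locally bounded, the defining property extends by approximation to the time-dependent test function $S_{t-T_a}\phi$ with $\phi\in C_c^2$. So $m$ is a continuous local martingale with brackets $v$ and $\varrho v$. For general $\phi$, approximate from below and apply Doob's inequality to the differences.

The Dambis–Dubins–Schwarz theorem for the conformal martingale $\hat m$ gives $m=B_v$. Once a nonnegative coordinate reaches zero it stays there, and $v$ stops. Hence $v\le\tau$, and Lemma 2.1 applies. ∎

Define

$$\sigma_K=\inf\{a:\langle|\xi_a|,w\rangle+\langle V_a,w^2\rangle\ge K\}.$$

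Apply the lemma to $w$ and to continuous cutoffs of $w$. Uniformly over flows with $\langle|x|,w\rangle$ bounded, we get

$$\lim_{K\to\infty}\mathbf P[\sigma_K\le a(t)]=0,\tag{3.3}$$

and, for large $R$,

$$\mathbf E\sup_{a\le a(t)}\langle|\xi_a|,w\mathbf 1_{U_{2R}^c}\rangle\le C\langle|x|,S_t(w\mathbf 1_{U_R^c})\rangle .\tag{3.4}$$

By (3.4), the defining property of a flow extends to test functions which are $O(w)$ together with their first two derivatives.

The next lemma refines the correlation inequality of [17].

**Lemma 3.2.** *For the Trotter scheme, $\phi$ as in Lemma 3.1, and $f\in\{g,\Pi\}$, the process*

$$f(\langle X_s,S_{t-s}\phi\rangle)+\sum_{l\varepsilon\le s}\sum_kf\big(S_{t-l\varepsilon}\phi(k)\,\mu_{l,k}\big),\qquad s\le t,$$

*is a supermartingale.*

*Proof.* It is constant between resampling times. At such a time, resample the sites one after another, and use Lemma 2.2, scaling and Fatou's lemma. ∎

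For the Trotter scheme define

$$\Lambda_t=\frac p\pi\sum_{l\varepsilon\le t}\sum_kg(\mu_{l,k})\,\delta_k .$$

Taking $\phi=w$ in Lemma 3.2 gives

$$\mathbf E\langle\Lambda_t,w^\alpha\rangle\le C\langle|x|,w\rangle^\alpha.\tag{3.5}$$

### 3.2. Short time intervals

Fix $R$. For $10h\le\ell\le1$ and $j\in\mathbb Z^d$, put

$$\phi_j(z)=\prod_{i=1}^d(1-|z_i/\ell-j_i|)^+.$$

These functions form a partition of unity, with at most $2^d$ nonzero terms at each point. Let $J$ be the set of $j$ for which the support of $\phi_j$ meets $U_R$. For $s\le1$ and $j\in J$,

$$\sum_{j'\in J}S_s\phi_{j'}\le C\beta^2,\qquad S_s\phi_j\le C\Big(\frac{\ell^2}s\Big)^{1/4}\beta,\qquad|S_s\phi_j-\phi_j|\le C\Big(\frac s{\ell^2}\Big)^{1/4}\beta.\tag{3.6}$$

The first bound follows from (3.1). The others are geometric means of the first with the bounds $C\ell/\sqrt s$ and $C\sqrt s/\ell$. For $s\le\ell^2$ we also have

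$$S_s\phi_j\ge c\,\phi_j .\tag{3.7}$$

Indeed, with probability bounded below, every coordinate of the walk moves toward that of $j\ell$ by a distance in $[0,\ell/2]$.

Define the overlap

$$O_\ell(x)=\max_{j\in J}\big(\langle x_1,\phi_j\rangle\wedge\langle x_2,\phi_j\rangle\big).$$

It is continuous on $\mathbb M$. For $x\in\mathbb M^\circ$, it tends to zero as $\ell\to0$.

**Lemma 3.3.** *For every flow and $0\le\delta\le\ell^2$,*

$$\mathbf E\big[V_{a(\delta)}(U_R)^{q/2}\big]\le C\|x\|\big(O_\ell(x)+(\delta/\ell^2)^{1/4}\|x\|\big)^{q-1}.$$

*For the Trotter scheme with $\varrho>0$, the right side with $p$ in place of $q$ bounds $\mathbf E\Lambda_\delta(U_R)$. Both bounds also hold conditionally after a stopping time.*

*Proof.* Apply (3.2), respectively Lemma 3.2, to each $\phi_j$ with $t=\delta$. Sum over $j\in J$, using (3.6) and (3.7). In the first case use subadditivity of $v\mapsto v^{q/2}$. In the second use $g(m)\le C(m_1\wedge m_2)^{p-1}|m|$. ∎

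Now let $h=0$. Taking $\delta=0$ and $\ell\to0$, we obtain for every finite stopping time $\nu$:

$$\text{on }\{\xi_\nu\in\mathbb M^\circ\},\text{ both }V\text{ and }\xi\text{ are constant on }[\nu,a(T_\nu)].\tag{3.8}$$

For $t>0$, (3.2) gives $\mathbf E\sum_{j\in J}|\langle\xi_{a(t-)},\phi_j\rangle|^q\le C\ell^{d(q-1)}$. So $\xi_{a(t-)}$ has no atoms. Put $a(0-)=0$. For $x\in\mathbb M^\circ$ and each $t\ge0$, it follows that almost surely

$$X_t\in\mathbb M^\circ\quad\text{and}\quad\xi\text{ is constant on }[a(t-),a(t)].\tag{3.9}$$

### 3.3. Densities

We consider two cases.

- **(A)** $d=1$, the flow is arbitrary, and $r=2$.
- **(B)** $\varrho>0$, (1.4) holds, the flow is that of a Trotter scheme, and $p<r<2\wedge(1+2/d)$.

**Lemma 3.4.** *In either case, $X_s$ has a density for a.e. $s$, and $\int_0^t\|wX_s\|_r^r\,ds$ is bounded in probability. For deterministic measurable $\delta(s)\in[0,\delta]$,*

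$$\int_0^t\|w(S_{\delta(s)}X_s-X_s)\|_r^r\,ds\to0\quad\text{in probability as }\delta\to0 .$$

*Both statements are uniform in $h$, in $\delta(\cdot)$, and over flows with $\langle|x|,w\rangle$ bounded.*

*Proof.* Put

$$\omega_\delta(u)=\sup_{\delta',\delta''\le\delta}\|e^{|\cdot|}(G_{u+\delta'}-G_{u+\delta''})\|_r^r .$$

By (3.1), $\omega_\delta(u)\le C\big(u^{-d/2}(1\wedge\delta/u)\big)^{r-1}$. Since $d(r-1)<2$, the integral $\Omega_\delta=\int_0^t\omega_\delta(u)\,du$ tends to zero with $\delta$, uniformly in $h$.

In case (A), Lemma 3.1, the Itô isometry and Minkowski's inequality give

$$\mathbf E\big[\|w(S_{\delta'}X_s-S_{\delta''}X_s)\|_2^2;\,a(s)<\sigma_K\big]\le CK^2\omega_\delta(s)+C\,\mathbf E\int_0^{a(s)\wedge\sigma_K}\omega_\delta(s-T_b)\langle dV_b,w^2\rangle .$$

The integral of this over $s\le t$ is at most $C(K^2+K)\Omega_\delta$. If $h=0$, this shows that $S_\delta X$ is Cauchy as $\delta\to0$, which provides the density. Now use (3.3).

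In case (B), let $Z_{l,k}=X_{l\varepsilon}(\{k\})-\mu_{l,k}$. Then

$$X_s(z)=S_sx(z)+\sum_{l\varepsilon\le s}\sum_kG_{s-l\varepsilon}(z-k)Z_{l,k}.$$

Split $Z_{l,k}$ according to whether $w(k)|Z_{l,k}|\le1$, and center both parts conditionally. By (2.4) and (3.5), the small parts $Z'$ and the large parts $Z''$ satisfy

$$\sum_{l,k}\mathbf E|w(k)Z'_{l,k}|^r\le C,\qquad\sum_{l,k}\mathbf E|w(k)Z''_{l,k}|\le C .$$

Consider the norm of $w(S_{\delta(s)}X_s-X_s)$ in $L^r(ds\otimes\lambda_h)$. Martingale differences satisfy $\mathbf E|\sum D_i|^r\le C\sum\mathbf E|D_i|^r$, so the contribution of $Z'$ has $r$th moment at most $C\Omega_\delta$. By Minkowski's inequality, the contributions of $Z''$ and $x$ have mean at most $C\Omega_\delta^{1/r}$.

In both cases, boundedness follows in the same way with $G_u$ in place of the kernel differences. ∎

## 4. Tightness

In this section, $(\xi^n,T^n,V^n)$ are flows with meshes $h_n\to0$ (possibly $h_n=0$) and initial states $x^n\to x\in\mathbb M^\circ$. For Trotter schemes we assume $\varepsilon_n\to0$ and put $\bar X^n_s=X^n_{l\varepsilon_n-}$ for $(l-1)\varepsilon_n\le s<l\varepsilon_n$.

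A flow is constant wherever $T+\langle V,\beta^2\rangle$ is. We may therefore change its clock, without changing its trace, so that

$$T^n_a+\langle V^n_a,\beta^2\rangle=a.\tag{4.1}$$

### 4.1. Compactness in auxiliary time

**Proposition 4.1.** *The flows are tight for locally uniform convergence, and every limit point is a flow with mesh $0$. Along a subsequence realized so as to converge almost surely, the trace $X$ of the limit has the following properties.*

*(i) For every $t$, $X^n_t\to X_t$ almost surely.*

*(ii) In cases (A) and (B), the densities $X^n$ and $\bar X^n$, extended as step functions, converge in probability in $L^r([0,t]\times U_R)$ to a density of $X$. If $\sup_n\langle|x^n|,w\rangle<\infty$, then $\int_0^t\|wX_s\|_r^r\,ds<\infty$ almost surely.*

*Proof.* By (4.1), $T^n$ and the brackets of $M^n(\phi)$ are uniformly Lipschitz. Compact containment follows from (3.3) and (3.4). This gives tightness, and the martingale properties pass to the limit. By (3.3) and (4.1), the variables $a^n(t)$ are tight, so $T_\infty=\infty$.

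All limit points of $a^n(t)$ lie in $[a(t-),a(t)]$. Thus (3.9) gives (i).

Fix $\delta>0$. By the local limit theorem and the exponential bound on $G_\delta$, we have $S_\delta X^n_s(z)\to S_\delta X_s(z)$ for a.e. $(s,z)$, boundedly on compact sets. By Lemma 3.4 and Fatou's lemma, $wS_\delta X$ is Cauchy in probability in $L^r([0,t]\times\mathbb R^d)$ as $\delta\to0$. A further use of Lemma 3.4 gives (ii). For $\bar X^n$, note that $\bar X^n_s=S_{\delta(s)}X^n_s$ with $\delta(s)\le\varepsilon_n$. ∎

### 4.2. Absence of common atoms

To return to real time, we must exclude common atoms at random times. Call an auxiliary time *admissible* as follows. If $\varrho\le0$, every time is admissible. If $\varrho>0$, we consider only Trotter schemes, and the admissible times are those of the form $a^n(s)$.

Fix $t$ and $R$, and drop the index $n$ where possible. Put $t_i=i\ell^2$. For $t_i\le t$ and $j\in J$, let

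$$m^{ij}_a=\langle\xi_a,S_{t_{i+1}-T_a}\phi_j\rangle,\qquad a\le a(t_{i+1}).$$

Given $\eta_0,\zeta>0$ and $N\in\mathbb N$, call $(i,j)$ *small* if $|m^{ij}_{a(t_i)}|\le\eta_0$. Call $i$ *quiet* if $i\ge N$ and $a(t_i)-a(t_{i-N})\le\zeta$. Below, $\sigma_K$ refers to $w=\beta$, and $n$ is so large that $10h_n\le\ell$.

**Lemma 4.2.** *Given $\eta_0$, one can choose $N$ and $\zeta$ so that, with probability arbitrarily close to one, all pairs $(i,j)$ with quiet $i$ are small. The choice is uniform in $n$ and in $\ell\le(N+1)^{-1/2}$.*

*Proof.* Choose $K$ by (3.3). On $\{a(t_{i-N})<\sigma_K\}$, (3.6) gives $|m^{ij}_{a(t_{i-N})}|\le CKN^{-1/4}$. Choose $N$ so that this is at most $\eta_0/2$.

Run $m^{ij}$ from $a(t_{i-N})$ until the first of the times $a(t_i)$, $a(t_{i-N})+\zeta$ and $\sigma_K$. Let $v^{ij}$ be the bracket accumulated on this interval. By (3.6) and (4.1),

$$v^{ij}\le C\zeta,\qquad\sum_{i,j}v^{ij}\le CNK.$$

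By the Burkholder–Davis–Gundy inequality, the probability that one of these stopped martingales moves by more than $\eta_0/2$ is at most

$$C\eta_0^{-4}\sum_{i,j}\mathbf E(v^{ij})^2\le C\eta_0^{-4}\zeta NK .$$

Now take $\zeta$ small. ∎

**Lemma 4.3.** *Fix $\eta>0$. Let $D$ be the event that, for some small $(i,j)$, both coordinates of $m^{ij}$ are at least $\eta$ at an admissible time in $[a(t_i),a(t_{i+1})]$. Then $\mathbf P[D]\to0$ as $\eta_0\to0$, uniformly in $n$ and $\ell$. If $\varrho>0$, then also*

$$\mathbf E\sum_{(i,j)\text{ small}}\ \sum_{t_i<l\varepsilon\le t_{i+1}}\sum_k\phi_j(k)^2\,\Pi(\mu_{l,k})\le C\eta_0^{2-p}.\tag{4.2}$$

*Proof.* Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

Suppose that $\varrho\le0$. Put $L=\log(\eta/\eta_0)\ge1$ and

$$f(m)=m_1m_2\,\chi\big(L^{-1}\log(|m|/\eta_0)\big).$$

Then $\mathcal Lf\le\varrho\chi+C/L\le C/L$. For a small pair, $f(m^{ij})$ vanishes at $a(t_i)$. It is at least $\eta^2$ when both coordinates reach $\eta$. Up to $\sigma_K$, the brackets of the $m^{ij}$ over the intervals $[a(t_i),a(t_{i+1})]$ sum to at most $CK$. Itô's formula and optional stopping give

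$$\mathbf P[D]\le\frac{CK}{\eta^2L}+\mathbf P[\sigma_K\le a(t+1)].$$

Let $\eta_0\to0$, and then $K\to\infty$.

Suppose that $\varrho>0$, and let $\eta_0\le\eta$. Put $f(m)=m_1m_2\,\chi(|m|/\eta_0-1)$. On the quadrant, the first-order Taylor remainder of $\Pi-f$ at a displacement $v$ is at most $C(|v|^2\wedge\eta_0|v|)$.

Resample one site with mass $\mu$ and weight $\psi=S_{t_{i+1}-l\varepsilon}\phi_j(k)$. By Lemma 2.2 and (2.4), the mean change of $f(m^{ij})$ is at most

$$-\psi^2\Pi(\mu)+C\eta_0^{2-p}\psi^pg(\mu).$$

By (3.5) and (3.6), the sum of $\psi^pg(\mu)$ over all $i,j,l,k$ has bounded mean. The nonnegative process $f(m^{ij})$ starts at zero for a small pair. Optional stopping therefore gives $\mathbf P[D]\le C\eta^{-2}\eta_0^{2-p}$. Stopping at $t_{i+1}$ instead, and using (3.7), gives (4.2). ∎

**Proposition 4.4.** *Let $\nu_n$ be admissible random times with $T^n_{\nu_n}\le t$. Every weak limit point of $\xi^n_{\nu_n}$ is concentrated on $\mathbb M^\circ$.*

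*Proof.* We may assume that $(\xi^n,T^n,V^n,\nu_n)\to(\xi,T,V,\nu)$ almost surely. Put $t_*=T_\nu$. On $\{t_*=0\}$ we have $\xi_\nu=x$, by (3.9).

Let $F$ be the event that $t_*>0$ and both components of $\xi_\nu$ have mass greater than $\eta'$ at a common point of $U_R$. It suffices to show that $\mathbf P[F]=0$ for all $\eta'$ and $R$.

Consider only those $\ell$ for which $t_*$ is almost surely not a positive multiple of $\ell^2$. This excludes countably many values. Put $i=\lfloor t_*/\ell^2\rfloor$. On $F$, for large $n$, we have $\nu_n\in[a^n(t_i),a^n(t_{i+1})]$. By (3.7), for some $j\in J$, both coordinates of $m^{ij}_{\nu_n}$ then exceed $\eta=c2^{-d}\eta'$.

Choose $\eta_0$ by Lemma 4.3, and then $N$ and $\zeta$ by Lemma 4.2. On $\{t_*>(N+2)\ell^2\}$,

$$\limsup_n\big(a^n(t_i)-a^n(t_{i-N})\big)\le a(t_*-)-a\big(t_*-(N+2)\ell^2\big).$$

The right side tends to zero with $\ell$. So on $F$, for small $\ell$ and large $n$, the index $i$ is quiet outside an event of arbitrarily small probability. In that case, either a pair with quiet index fails to be small, or $D$ occurs. Both events have arbitrarily small probability. ∎

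### 4.3. Tightness in real time

**Corollary 4.5.** *(a) Let $\varrho\le0$. In Proposition 4.1, the processes $X$ and $V_{a(\cdot)}$ are continuous, and $(X^n,V^n_{a^n(\cdot)})$ converges to them locally uniformly.*

*(b) For Trotter schemes with $\varrho>0$, the sequence $X^n$ is tight in $D([0,\infty);\mathbb M)$. The sequence $\Lambda^n$ is tight, with continuous limit points, for the vague topology on measures. Moreover,*

$$\sum_{l\varepsilon_n\le t}\ \sum_{k\in U_R}\Pi(\mu_{l,k})\to0\quad\text{in probability}.\tag{4.3}$$

*Proof.* (a) Normalize the limit flow by (4.1), and apply Proposition 4.4 to it as a constant sequence. This gives $\xi_b\in\mathbb M^\circ$ almost surely for each rational $b$. By (3.8), $\xi$ and $V$ are constant wherever $T$ is. If $s_n\to s$, all limit points of $a^n(s_n)$ lie in $[a(s-),a(s)]$. Both assertions follow.

(b) Let $s_n\le t$ be stopping times and let $\delta_n\to0$. Apply Lemma 3.3 after $s_n$, and use Proposition 4.4, letting first $n\to\infty$ and then $\ell\to0$. This shows that the increments of $V^n_{a^n(\cdot)}(U_R)$ and $\Lambda^n(U_R)$ over $(s_n,s_n+\delta_n]$ tend to zero in probability.

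Aldous's criterion [1] now applies to $\langle X^n,\phi\rangle$ for $\phi\in C_c^2$, and to sums of such processes. Together with compact containment, this gives tightness of $X^n$ by [15].

Next fix $\eta>0$. For $b\in\eta\mathbb N_0$, let $s_n$ be the last multiple of $\varepsilon_n$ before $\Lambda^n(U_R)$ exceeds $b$, truncated at $t$. This is a stopping time, because $\Lambda^n$ is known one step in advance. An increment larger than $2\eta$ over a subinterval of $[0,t]$ of length $\delta_n$ forces, for some $b$, an increment larger than $\eta$ over $(s_n,s_n+\varepsilon_n+\delta_n]$. By (3.5), with high probability only boundedly many levels $b$ are reached. This proves the assertion about $\Lambda^n$.

For (4.3), split the sum into the blocks $(t_i,t_{i+1}]$. By Lemma 4.2 and (4.2), the quiet blocks contribute arbitrarily little, with high probability, once $\eta_0,N,\zeta$ are suitably chosen. There are at most $N+Na^n(t)/\zeta$ other blocks, and this bound does not depend on $\ell$. Since $\Pi(\mu)\le C|\mu|^{2-p}g(\mu)$, each of them contributes at most

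$$C\sup_{s\le t+1}\|X^n_s\|^{2-p}\,\max_i(\Lambda^n_{t_{i+1}}-\Lambda^n_{t_i})(U_R).$$

This tends to zero in probability as $n\to\infty$ and then $\ell\to0$. ∎

## 5. The martingale problem

### 5.1. Limit points

**Proposition 5.1.** *Assume (1.4) and $\gamma_n\to\gamma$. Every limit point $X$ of the Trotter schemes solves $(\mathrm{MP}_\gamma)$ and is the trace of a flow. If $\sup_n\langle|x^n|,1/\beta\rangle<\infty$, then (1.2) also holds for $w=1/\beta$.*

*Proof.* Pass to a subsequence along which all the objects of Section 4 converge jointly. In both cases below, (1.2) follows from (3.3), (3.5), Fatou's lemma and Proposition 4.1(ii), by interpolation between $L^1$ and $L^r$.

*The case $\varrho\le0$.* Here we take $\Lambda_t=V_{a(t)}$. Corollary 4.5(a), Itô's formula and (2.1) give (1.3).

Let $0\le\phi\in C_c$ and put $I_t=\int_0^t\int\Pi(X_s)\phi\,dz\,ds$. By Lemma 2.3 and the $L^2$ convergence of $\bar X^n$, the process

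$$\sum_{l\varepsilon_n\le t}\sum_k\phi(k)(\tau_{l,k}\wedge\eta)\tag{5.1}$$

has compensator $C^n_t(\eta)=\gamma_n(I_t+o(1))$, where $o(1)$ is meant in probability. The difference is a martingale with predictable bracket at most $\eta\|\phi\|_\infty C^n_t(\eta)$.

If $\gamma=\infty$, then (5.1) divided by $\gamma_n$ converges to $I_t$. But (5.1) is tight by (3.3). Hence $I_t=0$.

If $\gamma<\infty$, then $C^n_t(2\eta)-C^n_t(\eta)\to0$. This difference dominates the compensator of $\eta\sum\phi(k)\mathbf 1\{\tau_{l,k}>2\eta\}$. So the largest $\tau_{l,k}$ in any bounded space-time region tends to zero in probability. With high probability, (5.1) therefore equals $\langle V^n_{a^n(t)},\phi\rangle$. Letting $n\to\infty$ and then $\eta\to0$ gives $\langle\Lambda_t,\phi\rangle=\gamma I_t$.

*The case $\varrho>0$.* Let $\Lambda$ be the limit of $\Lambda^n$. By homogeneity of $g$, for $t\in\varepsilon_n\mathbb N$,

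$$\Lambda^n_t=\gamma_n\int_0^tg(\bar X^n_s)\,ds\cdot\lambda_{h_n}.$$

Proposition 4.1(ii) gives $g(\bar X^n)\to g(X)$ locally in $L^1$. Property (iii) follows, for both finite and infinite $\gamma$.

Fix $\phi\in\mathcal D$ and put $e_{l,k}=\mathbf E_{\mu_{l,k}}[e^{Z\diamond\phi(k)}]-1$. The process

$$H(X^n_t,\phi)-\int_0^tH(X^n_s,\phi)\langle\!\langle X^n_s,\mathcal A_{h_n}\phi\rangle\!\rangle\,ds-\sum_{l\varepsilon_n\le t}H(X^n_{l\varepsilon_n-},\phi)\Big(\prod_k(1+e_{l,k})-1\Big)$$

is a local martingale with jumps bounded by $4$.

Let $U_R$ contain the support of $\phi$. On $\{\sup_{s\le t}\|X^n_s\|\le K\}$, Lemma 2.4 bounds $\sum_k|e_{l,k}|$ by a constant times the jump of $\Lambda^n(U_R)$ at $l\varepsilon_n$. These jumps tend to zero uniformly and have a tight sum. So we may replace $\prod_k(1+e_{l,k})-1$ by $\sum_ke_{l,k}$. By Lemma 2.4 and (4.3), the last sum in the display is then

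$$c_\varrho\int_0^tH(X^n_{s-},\phi)\langle d\Lambda^n_s,g(\phi)\rangle+o(1),$$

locally uniformly in $t$. Since $\Lambda$ is continuous, the local martingales converge to (1.3), jointly with $(X^n,\Lambda^n)$. Their jumps are uniformly bounded, so the limit is a local martingale in the filtration of $(X,\Lambda)$; see [14, Section IX.1]. ∎

### 5.2. Uniqueness

**Proposition 5.2.** *(a) Under (1.4), the law of a solution of $(\mathrm{MP}_\gamma)$ is determined by its initial law, and every solution is Markov.*

*(b) Let $d=1$. Consider traces of flows with mesh $0$, started in $\mathbb M^\circ$, for which $X_s(z)\in E$ almost everywhere. The law of such a trace is determined by its initial law.*

*Proof.* (a) Let $X$ be a solution and let $y\in\mathcal D$. Proposition 5.1 provides an independent solution $Y$, started at the measure with density $y$, which satisfies (1.2) with $w=1/\beta$.

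*Step 1: killing.* Let $\sigma$ be the first time that the expression (1.2) for $X$, with $w=\beta$, exceeds $K$. Define $\sigma'$ in the same way for $Y$, with $w=1/\beta$. Put $A_s=\{s<\sigma\}$ and $A'_u=\{u<\sigma'\}$.

When stopped at $\sigma$, the process (1.3) is a bounded martingale on each finite interval. By dominated convergence, this remains true for $\phi\ge0$ which is $O(\beta)$ together with its first two derivatives. The same holds for $Y$, with $1/\beta$ in place of $\beta$. We also have

$$H(X_s,\phi)\mathbf 1_{A_s}=H(X_{s\wedge\sigma},\phi)-H(X_\sigma,\phi)\mathbf 1_{A_s^c}.\tag{5.2}$$

For $\delta\in(0,1]$ and $|z|\le1$, define

$$f_z(s,u)=\mathbf E\big[H(X_s,S_\delta Y_u(\cdot+z));A_s\cap A'_u\big]=\mathbf E\big[H(Y_u,S_\delta X_s(\cdot-z));A_s\cap A'_u\big].$$

On $A'_u$, the function $S_\delta Y_u$ and its first two derivatives are bounded by $C_\delta K\beta$. The corresponding bound for $S_\delta X_s$ on $A_s$ is $C_\delta K/\beta$.

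By (1.3) and (5.2), $f_z$ has bounded variation in each variable. Each partial derivative is the sum of a Laplacian term, a $\Lambda$ term and a killing term. The two Laplacian terms are equal, by symmetry of $\diamond$ and of $\Delta G_\delta$. On $[0,t]$, the killing terms have total variation at most $\mathbf P[\sigma\le t]$ and $\mathbf P[\sigma'\le t]$.

*Step 2: averaging.* Let $\psi\in C_c^1([0,t))$, and let $\chi$ be continuous with support in $\{|z|\le1\}$. Integrate $\iint\psi'(s+u)f_z(s,u)\,ds\,du$ by parts, once in $s$ and once in $u$, and subtract. The Laplacian terms cancel, and we obtain

$$\Big|\iint\psi(s)\chi(z)\big(f_z(s,0)-f_z(0,s)\big)\,ds\,dz\Big|\le C\big(\mathcal R_\delta+\mathbf P[\sigma\le t]+\mathbf P[\sigma'\le t]\big).\tag{5.3}$$

Here $\mathcal R_\delta$ comes from the $\Lambda$ terms, and $C$ does not depend on $K$ or $\delta$.

To bound $\mathcal R_\delta$, put

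$$\eta_\delta=\mathbf E\int_0^{t\wedge\sigma}\|g(\beta S_\delta X_s)-g(\beta X_s)\|_1\,ds+\mathbf E\int_0^{t\wedge\sigma'}\|g(\beta^{-1}S_\delta Y_u)-g(\beta^{-1}Y_u)\|_1\,du .$$

The heat semigroup is strongly continuous on the weighted $L^\alpha$ spaces, and $g$ maps $L^\alpha$ continuously into $L^1$. The definition of $\sigma,\sigma'$ and dominated convergence give $\eta_\delta\to0$ as $\delta\to0$. We also use the inequality

$$\int_{|z|\le1}\langle\nu,F(\cdot+z)\rangle\,dz\le C\langle\nu,w^\alpha\rangle\,\|w^{-\alpha}F\|_1,\tag{5.4}$$

which holds for all measures $\nu$ and functions $F\ge0$.

If $\gamma=\infty$, the $\Lambda$ term of $X$ is bounded by a constant times

$$\mathbf E\int_0^{t\wedge\sigma'}\int_{|z|\le1}\langle\Lambda_{t\wedge\sigma},g(S_\delta Y_u(\cdot+z))\rangle\,dz\,du .$$

Since $g(Y)=0$, (5.4) bounds this by $CK\eta_\delta$. The term of $Y$ is treated symmetrically.

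If $\gamma<\infty$, the two $\Lambda$ terms carry the same factor $H$. Their difference is bounded by $\gamma c_\varrho$ times the expected integral of

$$\mathbf 1_{A_s\cap A_u'}\big|g(X_s)\,g(S_\delta Y_u(\cdot+z))-g(S_\delta X_s)\,g(Y_u(\cdot+z))\big|$$

over space, $s,u\le t$ and $|z|\le1$. Insert $g(X_s)g(Y_u(\cdot+z))$ and use (5.4). Again $\mathcal R_\delta\le CK\eta_\delta$.

*Step 3: conclusion.* Let $\delta\to0$ and then $K\to\infty$ in (5.3). This gives

$$\iint\psi(s)\chi(z)\,\mathbf EH(X_s,y(\cdot+z))\,ds\,dz=\lim_{\delta\to0}\iint\psi(s)\chi(z)\,\mathbf EH(X_0,S_\delta Y_s(\cdot+z))\,ds\,dz .$$

The right side depends on $X$ only through the law of $X_0$. By right continuity in $s$ and continuity in $z$, the same is true of $\mathbf EH(X_s,y)$ for every $s$.

The functions $H(\cdot,y)$, $y\in\mathcal D$, separate points and are closed under products and conjugation. They therefore determine the law of $X_s$. Finally, a solution shifted by a time $s$ and conditioned on an event of its past is again a solution. The argument of [11, Theorem 4.4.2] gives uniqueness in law and the Markov property.

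(b) Repeat the proof for $\gamma=\infty$, with $(\Pi,2)$ in place of $(g,\alpha)$. The dual $Y$ from Proposition 5.1 is the trace of a flow. Stop each flow at the first auxiliary time $\sigma$ at which

$$\langle|\xi_a|,w\rangle+\langle V_a,w^2\rangle+\int_0^{T_a}\|wX_s\|_2^2\,ds$$

reaches $K$. This process is finite and continuous, by Lemmas 3.1 and 3.4(A). Put $A_s=\{a(s)<\sigma\}$.

Identity (5.2) holds with $\xi_{a(s)\wedge\sigma}$ and $\xi_\sigma$ on the right. Itô's formula and (2.1) replace (1.3), and $V_{a(t)\wedge\sigma}$ replaces $\Lambda_{t\wedge\sigma}$. All the estimates are unchanged. By (3.9), the shifted flows in Step 3 start in $\mathbb M^\circ$. ∎

### 5.3. Proof of Theorem 1

(a) Every $x\in\mathbb M^\circ$ is a limit of lattice states, and every $\gamma\in[0,\infty]$ is a limit of ratios $\kappa(h_n)/\varepsilon_n$. Existence, uniqueness and convergence now follow from Corollary 4.5 and Propositions 5.1 and 5.2.

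Suppose that $X^\gamma$ and $X^{\gamma'}$ have the same law, with $\gamma<\gamma'$. Then $g(X^\gamma)=0$ almost everywhere. For $\gamma'=\infty$ this holds by definition. For finite $\gamma'$, both versions of (1.3) have bounded jumps and are adapted to the process itself. They are therefore local martingales in its own filtration, and their difference, which is continuous and of finite variation, vanishes.

It follows that $X^\gamma$ solves $(\mathrm{MP}_0)$, so $X^\gamma_t=S_tx$. If $x_1,x_2\ne0$, this contradicts $g(S_tx)>0$. The necessity of $\varepsilon_n=o(\kappa(h_n))$ follows by passing to subsequences.

(b) By Corollary 4.5, it suffices to show that, for $0<t_0<t$ and $\phi\in C_c^2$, the increment of the martingale part of $\langle X^n,\phi\rangle$ over $[t_0,t]$ tends to zero in probability. Let $U_R$ contain the support of $\phi$.

Suppose that $\varrho\ne0$. Lemma 3.2 with the test function $h^{-d}\mathbf 1_{\{z\}}$ gives

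$$\mathbf E\sum_{l\varepsilon\le s}\sum_kG_{s-l\varepsilon}(z-k)^\alpha\,g(\mu_{l,k})\le g(S_sx^n(z)).$$

Integrate over $s\in[t_0,t+1]$ and $z\in U_{R+1}$, where the right side is bounded. We get $\mathbf E(\Lambda^n_t-\Lambda^n_{t_0})(U_R)\le C/I(h_n)$, where

$$I(h)=\int_0^1\int_{U_1}G_u^\alpha\,d\lambda_h\,du\ge c\int_{h^2}^{c}u^{-d(\alpha-1)/2}\,du\to\infty .$$

The lower bound is Hölder's inequality, applied on a ball of radius $C\sqrt u$ that carries half the mass of $G_u$. By (2.2), $\mathbf E_x[|Z|^2\wedge|Z|]\le Cg(x)$ for $\varrho\ne0$. Estimating the small jumps in $L^2$ and the large jumps in $L^1$ proves the claim.

Suppose that $\varrho=0$ and $d\ge3$, and take $q\in(5/3,2)$. For $u\le h^2$ we have $S_u\mathbf 1_{\{k\}}(k)\ge e^{-d}$. For $s\in[t_0,t+1]$ and $k\in U_R$, (3.2) therefore gives

$$\mathbf E\big[(V_{a(s)}-V_{a(s-h^2)})(\{k\})^{q/2}\big]\le Ch^{dq}.$$

Sum over the $O(h^{-d-2})$ cells that cover $[t_0,t]\times U_R$. The result is $O(h^{d(q-1)-2})$, which tends to zero. ∎

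### 5.4. Proof of Theorem 2

Regard the $Y^n$ as flows, with rates $\gamma_n\to\infty$, and take a limit point as in Proposition 4.1. By (3.3), the variables

$$\gamma_n\int_0^t\int\Pi(Y^n_s)\,\beta^2\,d\lambda_{h_n}\,ds$$

are tight. The densities converge locally in $L^2$, so the limiting trace is $E$-valued almost everywhere.

By Proposition 5.1, $X^\infty$ is also such a trace. By Proposition 5.2(b), the two have the same law. The modes of convergence follow from Proposition 4.1(i) and Corollary 4.5(a). ∎

### 5.5. Proofs of Theorem 3 and Corollary 1.1

*Proof of Theorem 3.* (a) Continuity for $\varrho\le0$ is Corollary 4.5(a). Let $\varrho>0$, and suppose that $X=X^\gamma$ is almost surely continuous. For $0\le\phi\in C_c^2$, put $m_s=\langle X_s,S_{t-s}\phi\rangle$.

By Lemma 3.1, both $m$ and $e^{-\hat m}$ are martingales. They are continuous, so Itô's formula gives $[\hat m,\hat m]=0$. This means that $[m_1]=[m_2]$ and $[m_1,m_2]=\varrho[m_1]$.

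On the other hand, Lemma 3.2 shows that $\Pi(m)\wedge K$ is a supermartingale for each Trotter scheme. This passes to the limit, so $m_1m_2$ is a supermartingale. Since $\varrho>0$, it follows that $[m_1]=0$. Hence $X_t=S_tx$, which is excluded by Theorem 1(a) when $\gamma>0$ and $x_1,x_2\ne0$.

(b) For bounded continuous $F$, the function $x\mapsto\int F\,dQ_x$ is bounded, continuous and $\mathcal L$-harmonic. Lemma 3.1 thus gives the analogue of [17, Theorem 2]:

$$\mathbf E\,Q_{S_\delta X_t(z)}=Q_{S_{t+\delta}x(z)}.$$

For a.e. $(t,z)$, almost surely $S_\delta X^\infty_t(z)\to X^\infty_t(z)\in E$ as $\delta\to0$. Now use continuity of $Q$ and the fact that $Q_y=\delta_y$ for $y\in E$. ∎

*Proof of Corollary 1.1.* Diffusive rescaling maps Trotter schemes with Heaviside initial states to schemes of the same kind. By Theorem 1, $X^\infty_t(\sqrt t\,\cdot)$ has the law of $X^\infty_1$. Hence Theorem 3(b) holds for every $t>0$ and a.e. $z$. In particular, exactly one type is present at almost every point.

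It remains to show that the types are ordered. Use the scheme with $\varepsilon=h^3$. The function $\mathbf E[X_{1,s}(k)X_{2,s}(k')]$ evolves under two independent random walks. Resampling sets it to zero on the diagonal and leaves it unchanged elsewhere.

For $k>k'$, its value is therefore at most $uv$ times the probability that the walks exchange order without being together at a resampling time or at the final time. To do so, they must meet and then separate within time $\varepsilon$. This has probability at most $2\varepsilon/h^2=2h$. By Fatou's lemma, $X^\infty_{1,t}\otimes X^\infty_{2,t}$ gives no mass to $\{(z,z'):z>z'\}$.

This yields $b_t\in[-\infty,\infty]$, with $\mathbf P[b_t<z]=Q_{S_tx(z)}(\{0\}\times(0,\infty))$ for a.e. $z$. Since $\arg\hat y$ is harmonic,

$$Q_y(\{0\}\times(0,\infty))=\frac12+\frac{\arg\hat y}{\theta}.$$

This is the stated formula. It is continuous in $z$ and has limits $0$ and $1$, so it holds for all $z$, and $b_t$ is finite. ∎
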